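# Symmetric products of curves and essential maps into tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koyama, Krasinkiewicz and Spież proved that a map of a compactum into the $n$th symmetric product of a curve, if non-trivial in $n$-dimensional cohomology, remains so after composition with a suitable map into the $n$-torus. Their proof depends on Ong's determination of the homotopy type of the symmetric products of a bouquet of circles. We replace that result by the pigeonhole principle. No homotopy type or cohomology group of a symmetric product has to be computed. The argument works with any coefficients and also yields the corresponding theorem on Cartesian products.

## 1. Introduction

We first fix some terminology. Maps are continuous. A *compactum* is a compact metrizable space, and a *curve* is a connected compactum of dimension 1. A *graph* is a compact polyhedron of dimension $\le 1$, not necessarily connected. The circle $\mathbb T=\mathbb R/\mathbb Z$ is written additively, and $n\ge1$ is an integer.

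We write $H^*(\,\cdot\,;G)$ for Čech cohomology with coefficients in an Abelian group $G$, and omit $G$ when $G=\mathbb Z$. The *$n$th symmetric product* $SP^n(Y)$ is the quotient of $Y^n$ by the permutations of coordinates. The quotient map is denoted by $q$, and $q(y_1,\dots,y_n)$ by $[y_1,\dots,y_n]$.

Nagata [Na] showed in 1958 that an $n$-dimensional metrizable space always embeds in a product of $n+1$ one-dimensional spaces. In 1975 Borsuk [Bo] found that $n$ factors may not suffice.

**Theorem 1.1 (Borsuk).** *For $n\ge2$, no product of $n$ curves contains a copy of the sphere $\mathbb S^n$.*

Dydak and Koyama [D-K] generalized this: a compact subset $X$ of such a product with $H^n(X;G)\ne0$ must have $H^1(X;G)\neq0$. Illanes and Nadler [I-N, Question 83.14] asked whether $\mathbb S^2$ can lie in the second symmetric product of a curve. A negative answer follows from the Main Theorem of [K-K-S] (Theorem 4E.1 there), which is the subject of this paper.

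**Theorem 1.2 (Koyama, Krasinkiewicz, Spież).** *Suppose $X$ is a compact space, $Y$ is a curve, and $f:X\to SP^n(Y)$ satisfies $H^n(f)\ne0$. Then $H^n(g\circ f)\ne0$ for some map $g:SP^n(Y)\to\mathbb T^n$. Furthermore, $\operatorname{rank}H^1(X)\ge n$, and some $n$ elements of $H^1(X)$ have non-zero cup product.*

The proof in [K-K-S] passes from $Y$ to a graph, and from the graph to a bouquet of $k$ circles. It then invokes the following result [On] and computes the top cohomology of the skeleton appearing in it.

**Theorem 1.3 (Ong).** *The $n$th symmetric product of a bouquet of $k$ circles is homotopy equivalent to the $n$-skeleton of $\mathbb T^k$.*

Ong used hyperplane arrangements, and Kallel [Ka] treated the case $n\ge k$ with the Dold–Thom theorem. The simplest proof known to us is that of Kallel and Salvatore [K-S, §1]. It combines Morton's description [Mo] of $SP^m(\mathbb T)$ with a comparison of two homotopy colimits.

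$$*\qquad*\qquad*$$

Our proof of Theorem 1.2 (cf. Theorem 2C.2) uses neither Theorem 1.3 nor any of these tools. The top cohomology of a finite complex is generated by classes supported in its top cells, and the supports may be taken as small as we wish. In the symmetric product of a graph we take supports of the form "one point in each of $n$ disjoint intervals". Each such set is carried onto the top cell of $\mathbb T^n$ by an explicit map, and by the pigeonhole principle no other point is sent into that cell. The details are in Chapter 2. Chapter 3 derives the results on Cartesian products and on embeddings.

Several ingredients are borrowed. The reduction from curves to graphs is that of [K-K-S]. Lemma 2A.1 is standard, and a form of it is applied to Cartesian products in the second proof of [K-K-S, Theorem 2A.1]. The cell structure in Lemma 2B.1 is classical (cf. [Ha, §4.K]). Summing a circle-valued function over the points of a configuration is the Abel–Jacobi construction, and such sums also occur in [Mo] and [K-S].

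What we have not seen elsewhere is the use of small disjoint intervals, which removes the need to prove that any map is a homotopy equivalence. Our comparisons refer to the arXiv text [K-K-S]; we have not consulted the later journal article [K-K-S2].

## 2. Mapping symmetric products of curves into the torus

This chapter has three sections. Section 2A recalls how the top cohomology of a complex is generated. Section 2B contains the key observation, Lemma 2B.2. In section 2C we pass to the limit and prove the theorem.

Apart from the elementary properties of cohomology, the proof uses two classical facts.

- **Freudenthal's theorem** [En, Theorem 1.13.2]. A compactum of dimension $\le d$ is the limit of an inverse sequence of compact polyhedra of dimension $\le d$.
- **Continuity** [E-S, Chapter X]. If $Z=\varprojlim Z_k$ with all $Z_k$ compact Hausdorff, then $H^n(Z;G)=\varinjlim H^n(Z_k;G)$.

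### 2A. *Generators of the top cohomology*

For a proper open subset $W$ of a compactum $K$, let
$$c_W:K\to K/(K\setminus W)$$
be the map which shrinks the complement of $W$ to a point.

**Lemma 2A.1.** *Let $K$ be a finite CW complex of dimension $\le n$. In each open $n$-cell $e$ choose a non-empty open set $W_e$. Then the images of the homomorphisms $H^n(c_{W_e};G)$ generate $H^n(K;G)$.*

*Proof.* Put $F=K\setminus\bigcup_e W_e$. Pushing radially away from a point of $W_e$ in each cell $e$, we deform $F$ within $K$ into the $(n-1)$-skeleton. Hence the second arrow of the exact sequence
$$H^n(K/F;G)\to H^n(K;G)\to H^n(F;G)$$
is zero, and the first is onto.

Now $K/F$ is the bouquet of the spaces $K/(K\setminus W_e)$. So $H^n(K/F;G)$ is generated by classes pulled back under the retractions onto these spaces. The compositions of $K\to K/F$ with the retractions are the maps $c_{W_e}$. $\square$

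### 2B. *Boxes in the symmetric product of a graph*

Let $P$ be a triangulated graph. By a *box* in $SP^n(P)$ we mean a set
$$W=q(U_1\times\dots\times U_n),$$
where $U_1,\dots,U_n$ are pairwise disjoint non-empty open intervals, each lying in the interior of an edge. Several of them may lie in the same edge. Boxes are open, since $q$ is an open map.

**Lemma 2B.1.** *The space $SP^n(P)$ is a finite CW complex of dimension $\le n$ in which every open $n$-cell contains a box.*

*Proof.* Order the vertices of $P$, and parametrize each edge by $[0,1]$ in the increasing direction. The products of edges and vertices divide $P^n$ into cubes. Cutting each cube along the hyperplanes $t_i=t_j$, where the $t_i$ are its edge parameters, gives the usual triangulation of $P^n$. In it, the vertices of each simplex form a chain in the coordinatewise order.

Permutations of coordinates are simplicial and preserve this order. Thus a permutation which maps a simplex onto itself fixes it pointwise. Hence $q$ is injective on each open simplex, and the images of the open simplices are the open cells of a CW structure on $SP^n(P)$. The characteristic maps are restrictions of $q$.

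An open $n$-simplex is an open subset of a product of $n$ open edges, so it contains a product of open intervals. These intervals are pairwise disjoint, because no point of the open simplex has two equal coordinates. $\square$

**Lemma 2B.2.** *For every box $W$ in $K=SP^n(P)$, the map $c_W$ factors through a map $g_W:K\to\mathbb T^n$.*

*Proof.* Let $W=q(U_1\times\dots\times U_n)$. Let $\varphi_i:P\to\mathbb T$ map $U_i$ homeomorphically onto $\mathbb T\setminus\{0\}$ and send the rest of $P$ to $0$. Define
$$g_W[y_1,\dots,y_n]=\Big(\sum_{j=1}^n\varphi_1(y_j),\ \dots,\ \sum_{j=1}^n\varphi_n(y_j)\Big),$$
and put $O=(\mathbb T\setminus\{0\})^n$. We claim that

(1) *$g_W$ maps $W$ bijectively onto $O$;*

(2) *$g_W^{-1}(O)\subset W$.*

If $y_i\in U_i$ for every $i$, then $g_W[y_1,\dots,y_n]=(\varphi_1(y_1),\dots,\varphi_n(y_n))$. This gives (1).

If $g_W[y_1,\dots,y_n]\in O$, then each of the $n$ disjoint sets $U_i$ contains at least one of the $n$ coordinates $y_j$. So each contains exactly one, which gives (2).

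By (1) and (2), $g_W$ induces a continuous bijection of compacta
$$h:K/(K\setminus W)\to\mathbb T^n/(\mathbb T^n\setminus O).$$
Thus $h$ is a homeomorphism, and $c_W=h^{-1}\circ c_O\circ g_W$. $\square$

### 2C. *The Main Theorem*

The following lemma is well known. We include its proof for completeness.

**Lemma 2C.1.** *If $Y=\varprojlim Y_k$ with all $Y_k$ compact Hausdorff, then $SP^n(Y)=\varprojlim SP^n(Y_k)$.*

*Proof.* By compactness it suffices to show that the natural map $SP^n(Y)\to\varprojlim SP^n(Y_k)$ is bijective. A thread of orbits is an inverse system of non-empty finite sets, so it contains a thread of points. This proves surjectivity.

Suppose $y,y'\in Y^n$ determine the same thread of orbits. The permutations carrying the $k$th projection of $y$ to that of $y'$ form a non-empty finite set, which decreases with $k$. A permutation common to all these sets carries $y$ to $y'$. $\square$

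Theorem 1.2 is the case of the next statement in which $Y$ is a curve and $G=\mathbb Z$.

**Theorem 2C.2.** *Let $X$ be a compact Hausdorff space, $Y$ a compactum of dimension $\le1$, and $f:X\to SP^n(Y)$ a map with $H^n(f;G)\ne0$. Then*

(i) *there is a map $g:SP^n(Y)\to\mathbb T^n$ with $H^n(g\circ f;G)\neq0$;*

(ii) *there are linearly independent elements $a_1,\dots,a_n\in H^1(X)$ with $a_1\smile\dots\smile a_n\ne0$. In particular, $\operatorname{rank}H^1(X)\ge n$.*

*Proof of* (i). By Freudenthal's theorem, Lemma 2C.1 and continuity, there are a graph $P$ and a map $p:SP^n(Y)\to SP^n(P)$ with $H^n(p\circ f;G)\ne0$. By Lemmas 2A.1 and 2B.1, there is a box $W$ with $H^n(c_W\circ p\circ f;G)\ne0$. Since $c_W$ factors through $g_W$ by Lemma 2B.2, the map $g=g_W\circ p$ is as required.

*Proof of* (ii). Let $\tau_i\in H^1(\mathbb T^n)$ be the pull-back of a generator of $H^1(\mathbb T)$ under the $i$th projection. Put
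$$a_i=(g\circ f)^*(\tau_i),\qquad a=a_1\smile\dots\smile a_n.$$
Each element of $H^n(\mathbb T^n;G)\cong G$ is the image of $\tau_1\smile\dots\smile\tau_n$ under a coefficient homomorphism $\gamma:\mathbb Z\to G$. So (i) gives

(3) *$\gamma_*(a)\ne0$ for some $\gamma:\mathbb Z\to G$.*

In particular, $a\ne0$.

Suppose that $\sum m_ia_i=0$ with integers $m_i$ not all zero. The group $H^1(X)$ is torsion-free, being a direct limit of groups $H^1(N)=\operatorname{Hom}(H_1(N),\mathbb Z)$ of nerves $N$. So we may assume that $\gcd(m_1,\dots,m_n)=1$.

Multiply the relation by the product of all $a_j$ with $j\ne i$. Since $\tau_j\smile\tau_j=0$, we have $a_j\smile a_j=0$, and we obtain $m_ia=0$. This holds for every $i$, so $a=0$, a contradiction. $\square$

**Note.** Metrizability of $Y$ can be dropped. By a theorem of Mardešić [Ma], a compact Hausdorff space of covering dimension $\le1$ is the limit of an inverse system of compacta of dimension $\le 1$. Lemma 2C.1 and continuity then reduce the statement to the metrizable case.

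## 3. Cartesian products and embeddings

In section 3A we deduce the Cartesian version of the Main Theorem from the symmetric one. In section 3B we recover the obstructions to embedding given in [K-K-S, Theorem 1.6 and Corollaries 4E.2, 4E.3].

### 3A. *Maps into products of curves*

**Corollary 3A.1.** *Theorem 2C.2 remains true if $SP^n(Y)$ is replaced by a product $Y_1\times\dots\times Y_n$ of compacta of dimension $\le1$.*

*Proof.* Let $Y$ be the disjoint union of the $Y_i$. Then $q$ restricts to an embedding $j:Y_1\times\dots\times Y_n\to SP^n(Y)$ whose image is open and closed. So $H^n(j;G)$ is onto, and $H^n(f;G)\ne0$ implies $H^n(j\circ f;G)\ne0$. Apply Theorem 2C.2 to $j\circ f$, and take $g\circ j$ as the map into the torus. $\square$

### 3B. *Obstructions to embedding*

We write $\operatorname{cat}X>n$ if $X$ is not the union of $n$ closed sets, each contractible in $X$.

**Corollary 3B.1.** *Let $X$ be a compactum with $H^n(X;G)\ne0$ which embeds in a product of $n$ curves or in the $n$th symmetric product of a curve. Then some map $X\to\mathbb T^n$ is non-trivial on $H^n(\,\cdot\,;G)$, and conclusion (ii) of Theorem 2C.2 holds. Moreover, $H^1(X;G)\ne0$ and $\operatorname{cat}X>n$.*

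*Proof.* Using the embedding $j$ above, we may assume in both cases that $X\subset SP^n(Y)$, where $Y$ is a compactum of dimension $\le1$. By Freudenthal's theorem and Lemmas 2B.1 and 2C.1, $SP^n(Y)$ is an inverse limit of compacta of dimension $\le n$, so it has dimension $\le n$. Hence $H^{n+1}(SP^n(Y),X;G)=0$, and the inclusion induces an epimorphism onto $H^n(X;G)\ne0$. Theorem 2C.2 now gives the first two assertions.

By (3), the class $\gamma_*(a_1)\smile a_2\smile\dots\smile a_n=\gamma_*(a)$ is non-zero for some $\gamma$. So $H^1(X;G)\ne0$.

Finally, suppose that $X=F_1\cup\dots\cup F_n$ with each $F_i$ closed and contractible in $X$. Then $a_i$ comes from $H^1(X,F_i)$. Therefore $a$ comes from $H^n(X,X)=0$, a contradiction. $\square$

A closed $n$-manifold $M$ has $H^n(M;\mathbb Z/2)\ne0$, so we obtain the following.

**Corollary 3B.2.** *A closed $n$-manifold $M$ with $\operatorname{rank}H^1(M)<n$ embeds neither in a product of $n$ curves nor in the $n$th symmetric product of a curve. This applies to $\mathbb S^n$ for $n\ge2$, to the projective plane, and to the Klein bottle.* $\square$
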